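\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{lmodern}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal{U}}
\newcommand{\Const}{\mathcal{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\Ru}{\mathbf{R}_u}
\newcommand{\Mn}{\mathbf{M}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Le}{\leqslant}
\newcommand{\Ge}{\geqslant}

\title{\large\sc FINITELY GENERATED DENSE SUBGROUPS OF DIFFERENTIAL
ALGEBRAIC GROUPS: A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}

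\begin{document}
\maketitle

{\footnotesize
\noindent\textit{Abstract}\quad Let $G$ be a linear differential algebraic
group whose quotient by the unipotent radical is constant. Minchenko,
Ovchinnikov, and Singer proved that $G$ has a finitely generated Kolchin-dense
subgroup exactly when its differential type is at most $0$. We give a short
proof of this theorem, for any number of derivations and over any
differentially closed field of characteristic zero. One implication is obtained
by taking a trace, and the other by multiplying out a word in the generators.

\smallskip
\noindent\textit{Keywords:} differential algebraic groups; differential type;
parameterized differential Galois theory

\smallskip
\noindent 2010 \textit{Mathematics subject classification:} Primary 12H05;
Secondary 20G05; 20H20\par}

\section{Introduction}

Picard--Vessiot theory, in the form given to it by Kolchin~\cite{Kolchin1948},
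attaches a linear algebraic group to a linear differential equation. When the
equation depends on parameters, the solutions can be differentiated with respect
to the parameters as well. The relations among all these derivatives are the
subject of the parameterized Picard--Vessiot (PPV) theory of Cassidy and
Singer~\cite{CS}. Its Galois groups, the PPV-groups, are linear differential
algebraic groups (LDAGs) in the sense of~\cite{Cassidy}.

The \emph{Inverse Problem} asks for a description of these groups. Over $\U(x)$,
where $\U$ is a universal differential field, Mitschi and Singer~\cite{MS} and
Dreyfus~\cite{Dreyfus} showed that the PPV-groups are the LDAGs in which some
finitely generated subgroup is Kolchin-dense. One calls such an LDAG a
differentially finitely generated group (DFGG). It remains to recognize DFGGs
from their structure. Singer~\cite{Singer} did this for linear algebraic groups.
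For a class that contains all unipotent LDAGs, the answer is the main theorem of
Minchenko, Ovchinnikov, and Singer~\cite[Theorem~2.13]{MOS}:

\smallskip
\noindent\emph{Suppose that the quotient of an LDAG $G$ by its unipotent radical
$\Ru(G)$ is constant. Then $G$ is a DFGG if and only if its differential type
$\tau(G)$ is at most $0$.}

\smallskip
\noindent The results of~\cite{MOS} were used in~\cite{MOSred,MO3} to compute
PPV-groups. We know of no proof of the theorem other than the original one, and
our purpose is to give a simpler one (Theorem~\ref{thm:Main}).

The harder implication in~\cite{MOS} is that a DFGG as above has type at most
$0$. The obstacle is that finite generation need not pass to subgroups. It is
overcome there by factoring each generator into a block diagonal and a unipotent
matrix, enlarging $G$ to a semidirect product, and bounding the unipotent factor
by auxiliary groups of triangular matrices. We write each generator as a
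\emph{sum} of a block diagonal and a nilpotent matrix. Multiplying out a word
then shows that the whole finitely generated group lies in a finite-dimensional
vector space over the constants, and this bounds the dimension of its closure.
No auxiliary group is constructed, and neither the description of the subgroups
of $\Ga$ nor the behavior of the type in extensions is needed.

The converse is proved in~\cite{MOS}, following~\cite{Tretkoff}, by an induction
on dimension with two cases. It relies on Schur's theorem on periodic linear
groups and on Cassidy's results on dense subgroups of tori. We replace all of
this by one choice of a subgroup of maximal dimension and one trace, to which we
apply quantifier elimination.

Several of the ingredients have a history. The block triangular form, and the
observation that only products of boundedly many off-diagonal entries matter,
are present in~\cite[Lemma~2.18, Proposition~2.19]{MOS}; a $2\times2$ instance
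of the calculation is in~\cite[\S4]{Singer}. Our expansion is the classical
reason why a finitely generated algebra with a nilpotent ideal of finite
codimension is finite-dimensional. Detecting constancy by splitting a
prolongation comes from~\cite[Proposition~3]{Ovch}
and~\cite[Theorem~3.14]{MO}. Choosing a subgroup of maximal dimension is a
standard device for algebraic groups, and the use of traces for periodic linear
groups goes back to Burnside.

In \S\ref{sec:LDAG}, we fix the terminology, state the three general facts that
we quote, and prove the theorem. In \S\ref{sec:PPV}, we recall what it says
about the Inverse Problem.

\section{Linear Differential Algebraic Groups}\label{sec:LDAG}

\subsection{Kolchin-Closed Sets and Their Dimension}

Throughout, $\U$ is a differentially closed field of characteristic zero with
commuting derivations $\partial_1,\ldots,\partial_m$. It need not be universal.
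We write $\Theta$ for the set of monomials in the $\partial_i$ and $\Const$ for
the field of constants, which contains $\overline{\Q}$. Derivations act on
matrices entry by entry. For background, see~\cite{Kol}.

Topological terms refer to the Kolchin topology, whose closed sets are the zero
sets of families of differential polynomials over $\U$, and $\overline{S}$ is
the closure of a set $S$. For a closed set $W$, let $\U\{W\}$ be the ring of
differential polynomial functions on $W$. If $W$ is irreducible, this ring is a
domain, and we let $\dim W$ be the (usual) transcendence degree of its field of
fractions over $\U$. The differential type is the degree of the Kolchin
polynomial, so we have the following description of the only case that concerns
us.

\begin{definition}
A closed set $W$ has \emph{differential type at most $0$}, written
$\tau(W)\Le0$, if all its irreducible components have finite dimension.
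\end{definition}

Factoring a domain of finite transcendence degree by a nonzero prime ideal
lowers the transcendence degree. Hence, for irreducible closed sets,
\begin{equation}\label{eq:dim}
W'\subsetneq W,\quad \dim W<\infty\qquad\Longrightarrow\qquad \dim W'<\dim W.
\end{equation}
The first fact that we quote is quantifier elimination for differentially
closed fields~\cite{McGrail}, in the following form.
\begin{itemize}
\item[(F1)] If $W$ is closed and $f\in\U\{W\}$, then $f(W)$ is a finite Boolean
combination of closed subsets of $\U$.
\end{itemize}

\subsection{Groups, Quotients, and Representations}

An \emph{LDAG} is a closed subgroup $G$ of $\GL_n(\U)$. The $\U$-algebra
$\U\{G\}$ is generated by $1/\det$ and the derivatives $\theta x_{ij}$,
$\theta\in\Theta$, of the matrix entries. A \emph{representation} of $G$ is a
homomorphism $G\to\GL_q(\U)$ whose entries belong to $\U\{G\}$. The other two
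facts belong to the foundations of the subject
(see~\cite[Ch.~II]{Cassidy} and~\cite{CassidyRep}).
\begin{itemize}
\item[(F2)] The closure of a subgroup of $\GL_n(\U)$ is an LDAG. The irreducible
components of an LDAG $G$ are the cosets of a closed normal subgroup $G^\circ$
of finite index.
\item[(F3)] A closed normal subgroup $H$ of an LDAG $G$ is the kernel of a
representation. Its image is an LDAG, denoted by $G/H$, whose representations
are those of $G$ that are trivial on $H$.
\end{itemize}
By (F2), the condition $\tau(G)\Le0$ means that $\dim G^\circ<\infty$.

\begin{definition}
An LDAG is \emph{unipotent} if it is conjugate to a group of upper unitriangular
matrices. The \emph{unipotent radical} $\Ru(G)$ is the largest closed normal
unipotent subgroup of $G$ \cite[Theorem~3.10]{MO}.
\end{definition}

\begin{definition}[{\cite[Definition~2.10]{MOS}}]\label{def:constant}
An LDAG is \emph{constant} if, in each of its representations, every invariant
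subspace has an invariant complement.
\end{definition}

The name is explained by~\cite[Theorem~3.14]{MO}: these are the conjugates of
reductive algebraic subgroups of $\GL_n(\Const)$. We will work directly with
Definition~\ref{def:constant}.

\subsection{Finitely Generated Dense Subgroups}

\begin{definition}
An LDAG is a \emph{DFGG} if it is the closure of a finitely generated subgroup.
\end{definition}

\begin{theorem}[Minchenko--Ovchinnikov--Singer]\label{thm:Main}
Suppose that $G$ is an LDAG and $G/\Ru(G)$ is constant. Then $G$ is a DFGG if
and only if $\tau(G)\Le0$.
\end{theorem}

The two implications are Propositions~\ref{prop:sufficiency}
and~\ref{prop:necessity}. As in~\cite{MOS}, the first one requires no assumption
on $G/\Ru(G)$.

\begin{proposition}\label{prop:sufficiency}
Every LDAG $G$ with $\tau(G)\Le0$ is a DFGG.
\end{proposition}

\begin{proof}
Since $\dim G^\circ<\infty$, we can choose a finitely generated subgroup
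$\Gamma\subset G$ for which $H:=\overline{\Gamma}{}^{\,\circ}$ has the largest
possible dimension. It suffices to show that $G^\circ\subset H$, for then
$\Gamma$ and finitely many coset representatives of $G^\circ$ generate a dense
subgroup of $G$.

Take $g\in G$ and set $L=\overline{\langle\Gamma,g\rangle}$. Then
$H\subset L^\circ$, so $H=L^\circ$ by maximality and~\eqref{eq:dim}. By (F2),
$g$ normalizes $H$ and has a positive power in $H$. Thus, by (F3), $H$ is the
kernel of a representation $\pi:G\to\GL_q(\U)$, and every $\pi(g)$ has finite
order.

Let $\chi(g)=\tr\pi(g)$. Each $\pi(g)$ is diagonalizable and its eigenvalues are
roots of unity. Hence, $\chi(g)\in\overline{\Q}\subset\Const$ and, for a fixed
embedding $\overline{\Q}\subset\mathbb{C}$,
\begin{equation}\label{eq:trace}
|\chi(g)|\Le q,\qquad\text{and}\qquad \chi(g)=q\ \Longleftrightarrow\ g\in H.
\end{equation}
On $\Const$, a differential polynomial in one variable is an ordinary
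polynomial, so a closed subset of $\U$ either contains $\Const$ or meets it in a
finite set. By (F1), $\chi(G^\circ)$ is therefore finite or cofinite in
$\Const$. It omits $q+1,q+2,\ldots$, so it is finite. Since $G^\circ$ is
irreducible, $\chi$ takes only one value on it, namely $\chi(1)=q$.
By~\eqref{eq:trace}, $G^\circ\subset H$.
\end{proof}

For the other implication, we use two short lemmas about spans over $\Const$ in
the matrix algebra $\Mn_n(\U)$.

\begin{lemma}\label{lem:span}
If the $\Const$-span of a subgroup $\Gamma\subset\GL_n(\U)$ has finite dimension
$r$, then $\dim\overline{\Gamma}{}^{\,\circ}\Le r$.
\end{lemma}

\begin{proof}
Let $E_1,\ldots,E_r$ be a basis of the span, and write $g=\sum_k c_k(g)E_k$ for
$g\in\Gamma$. Since the $c_k(g)$ are constants,
$$
\theta g=\sum\nolimits_k c_k(g)\,\theta E_k,\qquad \theta\in\Theta.
$$
As functions on $\Gamma$, all the $\theta x_{ij}$ thus lie in the $\U$-span of
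$c_1,\ldots,c_r$. A linear relation among the $\theta x_{ij}$ that holds on
$\Gamma$ also holds on $\overline{\Gamma}$. So, they span a $\U$-subspace of
dimension at most $r$ in $\U\{\overline{\Gamma}{}^{\,\circ}\}$, and this
subspace generates the field of fractions.
\end{proof}

\begin{lemma}\label{lem:diag}
If $G/\Ru(G)$ is constant and a representation $d:G\to\GL_n(\U)$ is trivial on
$\Ru(G)$, then the $\Const$-span of $d(G)$ is finite-dimensional.
\end{lemma}

\begin{proof}
For each $i$, the Leibniz rule shows that
$$
g\mapsto\begin{pmatrix}d(g)&\partial_i d(g)\\0&d(g)\end{pmatrix}
$$
is a representation of $G$. It is trivial on $\Ru(G)$, so the invariant subspace
$\U^n\oplus\,0$ has an invariant complement. This complement has the form
$\{(B_iv,v)\mid v\in\U^n\}$ with $B_i\in\Mn_n(\U)$, and its invariance says that
\begin{equation}\label{eq:B}
\partial_iX=B_iX-XB_i\qquad\text{for all }X\in d(G).
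\end{equation}
Choose $X_1,\ldots,X_p\in d(G)$ that form a basis of the $\U$-span of $d(G)$,
and write $X\in d(G)$ as $\sum_j a_jX_j$. Differentiating and
applying~\eqref{eq:B} to $X$ and to the $X_j$, we get
$\sum_j\partial_i(a_j)X_j=0$ for all $i$. Hence, all $a_j$ are in $\Const$.
\end{proof}

\begin{proposition}\label{prop:necessity}
If $G\subset\GL_n(\U)$ is a DFGG and $G/\Ru(G)$ is constant, then
$\tau(G)\Le0$.
\end{proposition}

\begin{proof}
Take a basis adapted to a composition series of the $G$-module $\U^n$. Every
$g\in G$ is then block upper triangular, and we write
$$
g=d(g)+u(g),
$$
where $d(g)$ is block diagonal and $u(g)$ is strictly block upper triangular.
The map $d$ is a representation of $G$. The group $\Ru(G)$ is unitriangular in
some basis, so it fixes a nonzero vector in each composition factor. As $\Ru(G)$
is normal, its fixed vectors form a $G$-submodule, which must be the whole
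factor. Thus, $d$ is trivial on $\Ru(G)$. By Lemma~\ref{lem:diag}, the
$\Const$-span $D$ of $d(G)$ is finite-dimensional.

Let $S=S^{-1}$ be a finite set generating a dense subgroup $\Gamma$ of $G$, and
let $N$ be the $\Const$-span of $u(S)$. Multiply out a word
$$
s_1\cdots s_p=\big(d(s_1)+u(s_1)\big)\cdots\big(d(s_p)+u(s_p)\big),
\qquad s_j\in S.
$$
Since $d$ is a homomorphism, each term has the form
$$
d(g_0)\,u(t_1)\,d(g_1)\cdots u(t_k)\,d(g_k),\qquad g_j\in G,\quad t_j\in S.
$$
If $k\Ge n$, this product of upper block triangular matrices is zero, because it
has at least $n$ strictly upper triangular factors and there are at most $n$
blocks. Therefore,
$$
\Gamma\subset D+DND+\ldots+D(ND)^{n-1},
$$
where a product of $\Const$-subspaces means the $\Const$-span of the products of
their elements. The right-hand side is finite-dimensional over $\Const$, so
$\dim G^\circ<\infty$ by Lemma~\ref{lem:span}.
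\end{proof}

This completes the proof of Theorem~\ref{thm:Main}. The hypothesis on $G/\Ru(G)$
was used only to make $D$ finite-dimensional. The example by which~\cite{MOS}
shows that the hypothesis cannot be dropped illustrates this.

\begin{example}[{\cite[Example~2.20]{MOS}}]
Let $m=1$, let $a\in\U$ satisfy $\partial_1a=a\ne0$, and let $G$ be the closure
of the group generated by
$$
\begin{pmatrix}a&0\\0&1\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}1&1\\0&1\end{pmatrix}.
$$
It is shown in~\cite{MOS} that $\tau(\Ru(G))=1$. Here, $D$ contains the matrices
$\diag(a^k,1)$, $k\in\mathbb{Z}$, which are linearly independent over $\Const$.
\end{example}

\section{Parameterized Picard--Vessiot Groups}\label{sec:PPV}

Assume now that $\U$ is universal; in particular, it is differentially closed.
Give $\U(x)$ the additional derivation $\partial=d/dx$, and extend the
$\partial_i$ by $\partial_i(x)=0$. By~\cite{Dreyfus,MS}, an LDAG over $\U$ is
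the PPV-group of an equation $\partial Y=AY$ with coefficients in $\U(x)$
exactly when it is a DFGG. Combining this with Theorem~\ref{thm:Main}, we
recover the solution of the Inverse Problem obtained in~\cite{MOS}.

\begin{corollary}
An LDAG $G$ with $G/\Ru(G)$ constant is a PPV-group over $\U(x)$ if and only if
$\tau(G)\Le0$. This applies, in particular, to every unipotent LDAG.
\end{corollary}

\end{document}
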